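# Stochastic Languages and the Equivalence and Regularity Problems for Unambiguous Context-Free Grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is not known whether one can decide if two unambiguous context-free grammars generate the same language, or if one such grammar generates a regular language. We settle both problems for languages that are *stochastic*, that is, cut out by the sign of a given weighted automaton over $\mathbb Q$. This class contains the regular languages, the palindromes, the word problems of virtually free groups, all Boolean combinations of these, and languages defined by lexicographic comparison. We first show that an arbitrary unambiguous grammar can be tested for equivalence with an unambiguous grammar of a stochastic language. A shortest counterexample has at most exponential length. This extends Semenov's theorem, which treats a regular language, and it holds although both inclusions may be undecidable. We then study the residuals of an arbitrary unambiguous grammar. By a dimension count over a division ring, we show that if the language is regular, then the matrix generating functions of all its residuals have computably bounded degree. It follows that regularity is decidable for unambiguous grammars of stochastic languages. The two problems remain open without the stochastic hypothesis.

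## 1 Introduction

An unambiguous context-free grammar can be used to count. Its production rules translate into polynomial equations for the generating function of its language [4], and one can decide whether two such generating functions are equal. Counting does not by itself decide equality of languages, since a missing word can be compensated by a superfluous word of the same length. Semenov [18] observed that no compensation is possible when one language is contained in the other. He deduced that an unambiguous grammar can be tested for equivalence with a finite automaton. The corresponding problem for two unambiguous grammars is still open [6, 14].

In this paper we prevent compensation in another way, by giving missing and superfluous words weights of opposite signs. Let us illustrate this with the language $K$ of non-palindromes over $\{1,2\}$. Write $\mathrm{val}(w)$ for the integer with base-3 expansion $w$, write $w^R$ for the reversal of $w$, and put
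$$\varphi(w)=2\bigl(\mathrm{val}(w)-\mathrm{val}(w^R)\bigr)^2-1 .$$
This function is positive on $K$ and negative elsewhere. Among all sets of words of length $n$, the sum of $\varphi$ is therefore largest on $K\cap\{1,2\}^n$, and only there. So a language equals $K$ as soon as it has the same $\varphi$-weighted generating function. Since $\varphi$ is computed by a weighted automaton, this generating function is algebraic for every unambiguous grammar, and the comparison is effective.

We assume that the reader is familiar with context-free grammars and pushdown automata [11]. We use without further comment that a deterministic context-free language and its complement effectively have unambiguous grammars. Conversion to Chomsky or Greibach normal form preserves unambiguity [13], the empty word being recorded separately. Grammars are assumed to have no useless non-terminals, so that in an unambiguous grammar each non-terminal derives each word at most once.

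In the rest of the paper, we describe the languages to which this argument applies (§2) and derive the decidability of equivalence (Theorem 3.5). We then turn to regularity (Theorem 4.5), where a second ingredient is needed. Applying the argument to the infinitely many residuals of a language requires a bound that is uniform in the residual. We prove such a bound for every unambiguous grammar of a regular language.

Our results fall short of the general equivalence and regularity problems. In Theorem 3.5 one grammar is arbitrary, but the other must come with a weighted automaton that represents its language. Theorem 4.5 requires the same of its single grammar. Remarks 2.8 and 4.6 locate the limits of the method.

### Related work

The closest earlier result is Semenov's theorem [18], whose complexity was studied by Clemente [6] and by Balaji, Clemente, Nosan, Shirmohammadi and Worrell [2]. Lemma 3.4 is a simple case of the order bounds for algebraic series that are studied in [2]. Makarov [14] considered substituting matrices for the letters in order to extend Semenov's method, and identified the polynomial identities of matrix algebras as the obstacle. We use the same substitution, and show that the obstacle disappears for stochastic languages.

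The sign argument is the one behind Chow's theorem [5] that a Boolean threshold function is determined by its moments of degree at most one. Here a weighted automaton takes the place of the linear form.

For deterministic pushdown automata, equivalence is decidable by Sénizergues [19], and regularity by Stearns [20] and Valiant [22]. These results need determinism of all the devices involved. Our arbitrary grammar need not be deterministic, and neither need the stochastic language, as the palindromes show. The use of division rings of series over an ordered group to decide questions about automata is due to Harju and Karhumäki [10]. The dimension count in §4.2 is the classical argument for the Ore condition, and for the existence of Padé approximants.

## 2 Stochastic languages and their sign representations

### 2.1 Weighted automata and signs

Fix a finite alphabet $\Sigma$. A **weighted automaton** of dimension $N$ is a triple $(\lambda,\mu,\gamma)$, consisting of a row vector $\lambda\in\mathbb Q^{1\times N}$, a monoid morphism $\mu:\Sigma^*\to\mathbb Q^{N\times N}$, and a column vector $\gamma\in\mathbb Q^{N\times1}$. It computes the function $\varphi(w)=\lambda\mu(w)\gamma$. Such functions are effectively closed under linear combinations and pointwise products, and they include the characteristic functions of regular languages [3].

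**Definition 2.1.** A **sign representation** of a language $K\subseteq\Sigma^*$ is a weighted automaton whose function $\varphi$ is positive on $K$ and negative on $\Sigma^*\setminus K$. A language is **stochastic** if it has a sign representation.

**Remark 2.2.** This agrees with the usual notion of a $\mathbb Q$-stochastic language, namely a set $\{w\mid\varphi(w)>0\}$, where $\varphi$ is allowed to vanish [17, 21]. Indeed, let $q>0$ be a common denominator of the entries of $\lambda$, $\gamma$ and the matrices $\mu(a)$. Then $2q^{|w|+2}\varphi(w)-1$ is an odd integer, which is positive exactly when $\varphi(w)>0$. It is computed in dimension $N+1$.

Call a language a **zero set** if it has the form $\{w\mid\psi(w)=0\}$ for a function $\psi$ computed by a weighted automaton. Every regular language is a zero set. The following is proved in the Appendix.

**Proposition 2.3.** *Every Boolean combination of zero sets is effectively stochastic.*

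**Example 2.4.** The function $\mathrm{val}$ of the Introduction is computed in dimension two. Transposing the automaton gives $w\mapsto\mathrm{val}(w^R)$. The palindromes thus form a zero set, and both they and the non-palindromes are stochastic. Both have unambiguous linear grammars, which read a word from the outside inwards.

**Example 2.5.** A finitely generated virtually free group has a faithful representation $\rho$ by integer matrices. Its word problem is the zero set of $\sum_{i,j}(\rho(w)-I)_{ij}^2$, and it is deterministic context-free [15]. So the word problem, its complement, and their Boolean combinations with regular languages are all stochastic and unambiguous.

**Example 2.6.** For $z\in\{1,2\}^*$ put $\nu(z)=\sum_i z_i3^{-i}$. The map $\nu$ is strictly increasing for the lexicographic order. A weighted automaton can compute $\nu(y)-\nu(x^R)$ on the words $x\#y$, and $0$ on all other words. Hence the deterministic context-free language $\{x\#y\mid x^R<_{\mathrm{lex}}y\}$ is stochastic. So is the language $\{w\mid |w|_1>|w|_2\}$.

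### 2.2 Inclusion is undecidable

The usual way of comparing an unambiguous grammar with a language is to decide one inclusion and then count. For stochastic languages neither inclusion is available.

**Proposition 2.7.** *There is a fixed deterministic context-free stochastic language $K$ for which each of the problems $L(G)\subseteq K$ and $K\subseteq L(G)$ is undecidable, given an unambiguous grammar $G$.*

The proof is a reduction from Post's correspondence problem, given in the Appendix.

**Remark 2.8.** Not every unambiguous language is stochastic. Consider the deterministic language of words $x\#y$, with $x,y\in\{0,1\}^*$ of equal length, such that the inner product of $x$ and $y^R$ is odd. For a weighted automaton of dimension $N$, the matrix $(\varphi(x\#y))_{|x|=|y|=n}$ has rank at most $N$. A sign representation would give this matrix the sign pattern of a Hadamard matrix, and hence rank at least $2^{n/2}$ for every $n$, by Forster's theorem [7].

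**Remark 2.9.** Our algorithms take both a grammar and a sign representation of the stochastic language. The grammar cannot be omitted, since emptiness of a stochastic language given by an automaton alone is undecidable [17]. That the two descriptions agree is a promise on the input, like unambiguity itself.

## 3 Equivalence as a problem of moments

### 3.1 The moments of a language

**Definition 3.1.** Let $\mu:\Sigma^*\to\mathbb Q^{N\times N}$ be a morphism. The **moment series** of a language $L$ is the matrix of power series
$$M_L(t)=\sum_{w\in L}\mu(w)\,t^{|w|}\ \in\ \mathbb Q[[t]]^{N\times N}.$$

The morphism is left implicit in the notation. A stochastic language is determined by its moment series among all languages, in the following precise sense.

**Proposition 3.2.** *Let $(\lambda,\mu,\gamma)$ be a sign representation of $K$, computing $\varphi$. For every language $L$,*
$$\lambda\bigl(M_K(t)-M_L(t)\bigr)\gamma=\sum_{w\in K\triangle L}|\varphi(w)|\,t^{|w|}. \tag{1}$$
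*In particular, this series vanishes if and only if $K=L$. Otherwise its order is the length of a shortest word in the symmetric difference $K\triangle L$.*

*Proof.* Words of $K\cap L$ cancel on the left. A word of $K\setminus L$ contributes $\varphi(w)t^{|w|}$, where $\varphi(w)>0$. A word of $L\setminus K$ contributes $-\varphi(w)t^{|w|}$, where $\varphi(w)<0$. ∎

### 3.2 The moments of an unambiguous grammar

For a non-terminal $A$, write $L_A$ for its language and put $Y_A=M_{L_A}$. Since $\mu$ is multiplicative and each word has at most one derivation, the rules of the grammar become matrix equations.

**Proposition 3.3.** *For an unambiguous grammar in Chomsky normal form,*
$$Y_A=t\sum_{A\to a}\mu(a)+\sum_{A\to BC}Y_BY_C. \tag{2}$$

Taken entry by entry, (2) is a system of quadratic equations in commuting unknowns. We need the following consequence of Bézout's theorem.

**Lemma 3.4.** *Let $P_1,\dots,P_n\in\mathbb Q[t,y_1,\dots,y_n]$ have degree at most two, no constant term, and no monomial of the form $y_j$. Let $y(t)$ be the unique solution of $y=P(t,y)$ in $(t\mathbb Q[[t]])^n$. Every nonzero $\mathbb Q$-linear combination of $y_1(t),\dots,y_n(t)$ has order at most $2^n$.*

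*Proof.* At the origin, the Jacobian matrix of $y-P(t,y)$ with respect to $y$ is the identity. The origin is therefore a smooth point of the solution set in $\mathbb C^{n+1}$. It lies on a single irreducible component $C$, which is a curve, parametrized near the origin by $t\mapsto(t,y(t))$. Bézout's inequality [9] bounds the sum of the degrees of all irreducible components by $2^n$, so $\deg C\le 2^n$.

If $\sum_i c_iy_i(t)\ne0$, then the hyperplane $\sum_ic_iy_i=0$ does not contain $C$. The order of the series is the intersection multiplicity of this hyperplane with $C$ at the origin, and so it is at most $\deg C$. ∎

### 3.3 Equivalence theorem

Let $G$ and $H$ be unambiguous grammars in Chomsky normal form, with $g$ and $h$ non-terminals and start symbols $S_G$ and $S_H$. Let $(\lambda,\mu,\gamma)$ be a sign representation of $L(H)$, of dimension $N$. We may suppose that the two languages agree on the empty word.

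The equations (2) for both grammars together form a system as in Lemma 3.4, with $(g+h)N^2$ unknowns. By Proposition 3.2, applied to $K=L(H)$ and $L=L(G)$,
$$\lambda\,(Y_{S_H}-Y_{S_G})\,\gamma=\sum_{w\in L(G)\triangle L(H)}|\varphi(w)|\,t^{|w|}. \tag{3}$$
The left-hand side is a linear combination of the unknowns. It is therefore zero or of order at most $2^{(g+h)N^2}$. Since membership in a context-free language is decidable, we conclude:

**Theorem 3.5.** *Given unambiguous grammars $G$ and $H$ and a sign representation of $L(H)$, it is decidable whether $L(G)=L(H)$. With the notation above, two different languages differ on a word of length at most $2^{(g+h)N^2}$.*

**Remark 3.6.** The exponential dependence on the grammars is necessary, as one sees by comparing $\{a^{2^n}\}$ with the empty language. There is no need to enumerate words, however. After clearing denominators in the automaton, (3) is a component of the solution of a proper polynomial system of polynomial size over $\mathbb Z$. Testing such a component for zero is in $\mathsf{coRP}^{\mathsf{PP}}$ [2], so the problem of Theorem 3.5 is in this class too.

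Taking $L(H)$ regular recovers Semenov's theorem. Taking for $H$ the grammars of §2.1, we can decide whether an arbitrary unambiguous grammar generates exactly the non-palindromes, the co-word problem of a given virtually free group, or the lexicographic order. We can also decide whether it generates the language of Proposition 2.7.

## 4 The regularity problem

A language $L$ is regular when it has finitely many residuals $u^{-1}L=\{w\mid uw\in L\}$. To decide regularity, we shall bound the length of a word that separates two residuals of a regular language. Theorem 3.5 does not give such a bound, because the size of a grammar for $u^{-1}L$ grows with $u$. We therefore treat all residuals at once, as the coefficients of one series in noncommuting variables.

Throughout §4.1 and §4.2, the unambiguous grammar $H$ and the morphism $\mu$ are arbitrary. Put $L=L(H)$ and
$$R_u(t)=M_{u^{-1}L}(t).$$
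Replacing $L$ by $\$L$ for a new letter $\$$, we may suppose that $L$ does not contain the empty word, and we need only consider nonempty words $u$. We take $H$ in Greibach normal form, with rules $A\to aB_1\cdots B_r$, where $r\ge0$.

### 4.1 A linear system for all residuals

For a field $k$, write $k\langle\!\langle\Sigma\rangle\!\rangle$ for the ring of formal series $\sum_{u\in\Sigma^*} c_uu$, in which scalars commute with letters. Let $\ell_A\in\mathbb Q\langle\!\langle\Sigma\rangle\!\rangle$ be the characteristic series of $L_A$. As before, let $Y_A=M_{L_A}$, and let $\mathbb F\subseteq\mathbb Q((t))$ be the field generated over $\mathbb Q(t)$ by the entries of all the $Y_A$. The following standard fact is proved in the Appendix.

**Lemma 4.1.** *The field $\mathbb F$ is a finite extension of $\mathbb Q(t)$. One can compute a basis $e_1=1,e_2,\dots,e_d$ of it, together with its multiplication table and the coordinates of the entries of the $Y_A$.*

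For each non-terminal $A$, consider the $N\times N$ matrix of series
$$Z_A=\sum_{u\in\Sigma^+}u\;M_{u^{-1}L_A}(t).$$
Suppose that a derivation of $uw$ begins with the rule $A\to aB_1\cdots B_r$. The last letter of $u$ is either the initial letter $a$, or it belongs to the yield of exactly one $B_i$. By unambiguity, we obtain
$$Z_A=\sum_{A\to aB_1\cdots B_r}\Bigl(a\,Y_{B_1}\cdots Y_{B_r}+\sum_{i=1}^r a\,\ell_{B_1}\cdots\ell_{B_{i-1}}\;Z_{B_i}\;Y_{B_{i+1}}\cdots Y_{B_r}\Bigr). \tag{4}$$
By induction on $|u|$, the coefficient of $u$ in $Z_A$ has its entries in $\mathbb F$. We expand every entry of every $Z_A$ in the basis $e_1,\dots,e_d$. This gives a column vector $Z$ of some length $s$ over $\mathbb Q(t)\langle\!\langle\Sigma\rangle\!\rangle$.

**Proposition 4.2.** *One can compute an integer $e$ for which $Z$ satisfies a linear system $TZ=c$ with the following properties. The entries of the $s\times s$ matrix $T$ and of the vector $c$ are polynomials in $t$ of degree at most $e$, with coefficients in $\mathbb Q\langle\!\langle\Sigma\rangle\!\rangle$. The matrix $T$ is invertible over $\mathbb Q(t)\langle\!\langle\Sigma\rangle\!\rangle$.*

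*Proof.* Right multiplication by a matrix over $\mathbb F$ is a $\mathbb Q(t)$-linear map on coordinates, which is computable by Lemma 4.1. Thus (4) takes the form $Z=b+JZ$. Each entry of $b$ and $J$ is a finite sum of terms $f\cdot\rho(t)$, where $\rho\in\mathbb Q(t)$ is computable and $f\in\mathbb Q\langle\!\langle\Sigma\rangle\!\rangle$ is of the form $a\,\ell_{B_1}\cdots\ell_{B_{i-1}}$.

Let $p(t)$ be a common denominator of these finitely many rational functions. Put $T=p(I-J)$ and $c=pb$, and let $e$ bound the degrees of $p$ and of all the polynomials $p\rho$. No series $f$ has a constant term, so $I-J$ has the inverse $\sum_{k\geq0} J^k$. ∎

### 4.2 A uniform bound on denominators

The system $TZ=c$ has noncommuting coefficients, so Cramer's rule does not apply. We replace it by a dimension count.

Recall the Malcev–Neumann theorem [16]. If $\Gamma$ is a totally ordered group and $k$ is a field, then the series over $\Gamma$ with coefficients in $k$ and well-ordered support form a division ring $k((\Gamma))$. Take for $\Gamma$ the free group on $\Sigma$, which has a bi-invariant total order. We order its elements first by their total exponent sum, and break ties using that order. The resulting order is bi-invariant. It well-orders $\Sigma^*$, as there are finitely many words of each length. Hence $k\langle\!\langle\Sigma\rangle\!\rangle\subseteq k((\Gamma))$. Put
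$$D=\mathbb C((\Gamma)),\qquad E=\mathbb C(t)((\Gamma)).$$
The element $t$ is central in $E$, and its powers are linearly independent over $D$. So $E$ contains the polynomial ring $D[t]$, as well as the entries of $Z$.

**Lemma 4.3.** *Let $F=se$. There is a nonzero $r\in D[t]$ of degree at most $F$ such that every entry of $Zr$ belongs to $D[t]$ and has degree at most $F$.*

*Proof.* The polynomials in $D[t]$ of degree at most $k$ form a right $D$-vector space $D[t]_{\le k}$ of dimension $k+1$. The map
$$(D[t]_{\le F})^{s}\times D[t]_{\le F}\longrightarrow (D[t]_{\le F+e})^s,\qquad (y,r)\longmapsto Ty-cr$$
is right $D$-linear. Its source has dimension $(s+1)(F+1)$, and its target has dimension $s(F+e+1)=(s+1)(F+1)-1$. So there is a nonzero pair $(y,r)$ with $Ty=cr=TZr$. Since $T$ is invertible over $E$, we get $y=Zr$. In particular $r\neq0$. ∎

The denominator $r$ has noncommuting coefficients, and in general it says little about the individual residuals. When $L$ is regular, however, it must be a multiple of their common denominator.

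**Proposition 4.4.** *From an unambiguous grammar $H$ and a morphism $\mu$, one can compute an integer $F$ with the following property. Suppose that $L(H)$ is regular, and fix indices $i,j$. Then there is a nonzero $q\in\mathbb C[t]$ of degree at most $F$ such that $q\cdot(R_u)_{ij}$ is a polynomial of degree at most $F$ for every $u$. Consequently, if $R_u\neq R_{u'}$, then these series differ in the coefficient of $t^k$ for some $k\le F$.*

*Proof.* Take $F$ and $r$ from Lemma 4.3. Since $L$ is regular, there are only finitely many series $(R_u)_{ij}$, and each of them is a rational function of $t$. As $e_1=1$, the series
$$z=\sum_{u\in\Sigma^+}u\,(R_u)_{ij}$$
is therefore one of the entries of $Z$. We may suppose that $z\ne0$.

Let $q\in\mathbb C[t]$ be the least common denominator of the $(R_u)_{ij}$. Then $n=qz$ belongs to $D[t]$. Moreover $n(\alpha)\neq0$ for every complex root $\alpha$ of $q$, since otherwise $q/(t-\alpha)$ would also be a common denominator. By Lemma 4.3, $y=zr$ is a nonzero element of $D[t]$ of degree at most $F$, and
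$$n\,r=q\,y. \tag{5}$$

For $\alpha\in\mathbb C$, let $\mathrm{ord}_\alpha$ denote the least exponent in the expansion of a nonzero element of $D[t]$ in powers of $t-\alpha$. Since $t-\alpha$ is central and $D$ has no zero divisors, $\mathrm{ord}_\alpha$ is additive on products. Thus (5) gives $\mathrm{ord}_\alpha r\ge\mathrm{ord}_\alpha q$ at every root of $q$.

Write $r=\sum_m d_m r_m(t)$, with $d_m\in D$ linearly independent over $\mathbb C$ and with nonzero $r_m\in\mathbb C[t]$. Then $\mathrm{ord}_\alpha r=\min_m\mathrm{ord}_\alpha r_m$, so $q$ divides every $r_m$. It follows that $\deg q\le\deg r\le F$. Comparing degrees in (5), we obtain
$$\deg n=\deg q+\deg y-\deg r\le F .$$
This proves the first assertion, because $q\cdot(R_u)_{ij}$ is the coefficient of $u$ in $n$.

Finally, a nonzero entry of $R_u-R_{u'}$ is a power series of the form $v/q$, where $v$ is a nonzero polynomial of degree at most $F$. Its order at $t=0$ is at most that of $v$, and hence at most $F$. ∎

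### 4.3 Regularity theorem

Suppose now that $(\lambda,\mu,\gamma)$ is a sign representation of $L=L(H)$, and compute the integer $F$ of Proposition 4.4 for this morphism $\mu$.

The residual $u^{-1}L$ has the sign representation $(\lambda\mu(u),\mu,\gamma)$, which has the same morphism for every $u$. By Proposition 3.2, distinct residuals therefore have distinct moment series. If $L$ is regular, Proposition 4.4 shows that these series differ in some degree $k\le F$. The two residuals must then differ on a word of length $k$. So a residual is determined by its words of length at most $F$, and the minimal deterministic automaton of $L$ has at most
$$B=2^{\,1+|\Sigma|+\dots+|\Sigma|^F}$$
states. There are finitely many deterministic automata with at most $B$ states. Each of them gives an unambiguous grammar, which can be compared with $H$ by Theorem 3.5. We conclude:

**Theorem 4.5.** *Given an unambiguous grammar $H$ and a sign representation of $L(H)$, it is decidable whether $L(H)$ is regular. If it is, its minimal automaton can be computed, and has at most $B$ states.*

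**Remark 4.6.** The sign representation is used only to ensure that different languages have different moment series. For arbitrary languages this fails in every fixed dimension $N$. By the Amitsur–Levitzki theorem [1], the set of even permutations of $2N$ letters and the set of odd permutations have the same moment series for every morphism into $\mathbb Q^{N\times N}$. Proposition 4.4 holds for all unambiguous grammars. The general regularity problem would therefore be decidable if one could compute, from an unambiguous grammar alone, a morphism whose moment series separate the residuals whenever the language is regular. We do not know whether this is possible.

## References

1. S. A. Amitsur and J. Levitzki. Minimal identities for algebras. *Proc. Amer. Math. Soc.* 1 (1950).
2. N. Balaji, L. Clemente, K. Nosan, M. Shirmohammadi and J. Worrell. Multiplicity problems on algebraic series and context-free grammars. *LICS*, 2023. arXiv:2304.14145.
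3. J. Berstel and C. Reutenauer. *Noncommutative Rational Series with Applications.* Cambridge University Press, 2011.
4. N. Chomsky and M.-P. Schützenberger. The algebraic theory of context-free languages. In *Computer Programming and Formal Systems*, North-Holland, 1963.
5. C. K. Chow. On the characterization of threshold functions. *Symposium on Switching Circuit Theory and Logical Design*, 1961.
6. L. Clemente. On the complexity of the universality and inclusion problems for unambiguous context-free grammars. 2020. arXiv:2008.04667.
7. J. Forster. A linear lower bound on the unbounded error probabilistic communication complexity. *J. Comput. System Sci.* 65 (2002).
8. P. Gianni, B. Trager and G. Zacharias. Gröbner bases and primary decomposition of polynomial ideals. *J. Symbolic Comput.* 6 (1988).
9. J. Heintz. Definability and fast quantifier elimination in algebraically closed fields. *Theoret. Comput. Sci.* 24 (1983).
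10. T. Harju and J. Karhumäki. The equivalence problem of multitape finite automata. *Theoret. Comput. Sci.* 78 (1991).
11. J. E. Hopcroft and J. D. Ullman. *Introduction to Automata Theory, Languages, and Computation.* Addison-Wesley, 1979.
12. E. L. Post. A variant of a recursively unsolvable problem. *Bull. Amer. Math. Soc.* 52 (1946).
13. W. Kuich and A. Salomaa. *Semirings, Automata, Languages.* Springer, 1986.
14. V. Makarov. Why the equivalence problem for unambiguous grammars has not been solved back in 1966? 2022. arXiv:2212.03786.
15. D. E. Muller and P. E. Schupp. Groups, the theory of ends, and context-free languages. *J. Comput. System Sci.* 26 (1983).
16. B. H. Neumann. On ordered division rings. *Trans. Amer. Math. Soc.* 66 (1949).
17. A. Paz. *Introduction to Probabilistic Automata.* Academic Press, 1971.
18. A. L. Semenov. Algorithmic problems for power series and context-free grammars. *Soviet Math. Dokl.* 14 (1973).
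19. G. Sénizergues. L(A) = L(B)? Decidability results from complete formal systems. *Theoret. Comput. Sci.* 251 (2001).
20. R. E. Stearns. A regularity test for pushdown machines. *Information and Control* 11 (1967).
21. P. Turakainen. Generalized automata and stochastic languages. *Proc. Amer. Math. Soc.* 21 (1969).
22. L. G. Valiant. Regularity and related problems for deterministic pushdown automata. *J. ACM* 22 (1975).

## A Supplementary proofs

### Proof of Proposition 2.3

Let $K$ be a Boolean combination of the zero sets of $\psi_1,\dots,\psi_k$. Rescaling as in Remark 2.2, we may suppose that each $\psi_i$ takes integer values. Membership of $w$ in $K$ depends only on the set $S(w)=\{i\mid\psi_i(w)\neq0\}$. For $S\subseteq\{1,\dots,k\}$, put $\epsilon_S=1$ if the Boolean combination is true for the pattern $S$, and $\epsilon_S=-1$ otherwise. The function
$$\varphi=\sum_{S\subseteq\{1,\dots,k\}}\epsilon_S\,2^{k|S|}\prod_{i\in S}\psi_i^2$$
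is computed by a weighted automaton.

At a word $w$, only the terms with $S\subseteq S(w)$ are nonzero. We have $\psi_i(w)^2\ge1$ for $i\in S(w)$. So each term with $S\subsetneq S(w)$ is, in absolute value, at most $2^{-k}$ times the term with $S=S(w)$. There are fewer than $2^k$ such terms. Hence $\varphi(w)$ is nonzero and has the sign $\epsilon_{S(w)}$. ∎

### Proof of Proposition 2.7

Let $\Theta=\{1,2,c,d\}$, let $\pi$ be the morphism that erases $c$ and $d$, and put $\Delta=\Theta^*\#\Theta^*$. Define
$$X=\{x\#y\in\Delta\mid\pi(x)=\pi(y)^R\},\qquad K=a(\Delta\setminus X)\ \cup\ bX,$$
where $a$ and $b$ are new letters. The language $K$ is deterministic context-free. It is a Boolean combination of regular languages and the zero set of a weighted automaton that computes $\mathrm{val}(\pi(x))-\mathrm{val}(\pi(y)^R)$ on the words $ax\#y$ and $bx\#y$. So it is stochastic by Proposition 2.3.

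Given an instance $(g_i,h_i)_{1\le i\le m}$ of Post's correspondence problem [12] over $\{1,2\}$, put
$$P=\{\,c^{i_1}d\,g_{i_1}\cdots c^{i_k}d\,g_{i_k}\ \#\ (h_{i_1}\cdots h_{i_k})^R\mid k\ge1\,\}.$$
A deterministic pushdown automaton recognizes $P$ by pushing $h_i$ whenever it reads $c^id$, and comparing the stack with the input after $\#$. The instance has no solution if and only if $P\cap X=\varnothing$. This condition is equivalent to each of the inclusions
$$aP\subseteq K\qquad\text{and}\qquad K\subseteq a\Delta\cup b(\Delta\setminus P).$$
Both $aP$ and $a\Delta\cup b(\Delta\setminus P)$ are effectively deterministic context-free, so unambiguous grammars for them can be computed. ∎

### Proof of Lemma 4.1

For a grammar in Greibach normal form, the moment series satisfy
$$Y_A=t\sum_{A\to aB_1\cdots B_r}\mu(a)\,Y_{B_1}\cdots Y_{B_r}.$$
Let $y$ be the list of their entries, regarded as unknowns, and let $I\subseteq\mathbb Q[t,y]$ be the ideal generated by these equations. Their Jacobian matrix with respect to $y$ is the identity at the origin. The local ring of $\mathbb Q[t,y]/I$ at the origin is therefore regular of dimension one, with completion $\mathbb Q[[t]]$.

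It follows that the kernel $\mathfrak p$ of the evaluation map $\mathbb Q[t,y]\to\mathbb Q[[t]]$ is the unique minimal prime of $I$ contained in $(t,y)$. It can be found by computing the minimal primes of $I$ [8]. The domain $\mathbb Q[t,y]/\mathfrak p$ has dimension one and contains $\mathbb Q[t]$. Hence $\mathbb Q(t)[y]/\mathfrak p\,\mathbb Q(t)[y]$ is a finite field extension of $\mathbb Q(t)$, and it is isomorphic to $\mathbb F$. A Gröbner basis of $\mathfrak p$ over $\mathbb Q(t)$ gives a basis of monomials containing $1$. Reduction modulo the Gröbner basis gives the multiplication table and the required coordinates. ∎
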